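\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.55cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,mathtools,microtype,enumitem}
\usepackage[hidelinks]{hyperref}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\BB}{\mathbb B}
\newcommand{\AW}{\mathcal{AW}}
\newcommand{\CC}{\mathcal C}
\newcommand{\ZZ}{\mathcal Z}
\newcommand{\NN}{\mathcal N}
\newcommand{\Law}{\mathcal L}
\newcommand{\BL}{\mathrm{BL}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\Cov}{\operatorname{Cov}}
\DeclareMathOperator{\diver}{div}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\setlist{nosep,leftmargin=2em}
\title{A short proof of the limit law and bootstrap\\ for smooth adapted Wasserstein distances}
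\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In this paper, we give a short proof of Wang's limit theorem for the Gaussian-smoothed adapted Wasserstein distance. If $P$ and $P_n$ are the smoothings of a compactly supported law on $(\R^d)^T$ and of its empirical measure, the theorem states that, for $1<p<\infty$,
\[
 \sqrt n\,\AW_p(P_n,P)\ \Longrightarrow\ N_{P,p}(G),
\]
with $G$ Gaussian and $N_{P,p}$ an adapted tangent norm. It also asserts consistency of the bootstrap and convergence of moments. Our main observation is that every adapted divergence-free $L^p$ field is the velocity of a stationary bicausal flow. This reduces the theorem to one bound on the Knothe--Rosenblatt map. The same reduction proves Wang's two theorems for noncompact laws under weaker hypotheses: an exponential moment suffices in every dimension $d$, and bounded perturbations of $\kappa$-strongly log-concave laws are covered for all $p<2+\kappa\sigma^2$, where $\sigma$ is the bandwidth. The last range is sharp up to its endpoint.
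\end{abstract}

\section{Introduction}

The value of a multi-period decision problem depends on the order in which information arrives, and the Wasserstein distance on path space does not record that order. The adapted distance $\AW_p$ does, because it admits only couplings that respect both filtrations. Pflug and Pichler \cite{PP} used it for multistage stochastic programs, and Backhoff-Veraguas, Bartl, Beiglb\"ock, and Eder \cite{BBBE} for the stability of hedging.

Empirical measures are in general inconsistent for $\AW_p$, so they must be modified, for instance by quantization \cite{BBBW} or by adding Gaussian noise. For ordinary transport, the second approach goes back to Goldfeld and Greenewald \cite{GG}, and its limit theory is developed in \cite{GKNR}. In the adapted setting, the bounds of \cite{Hou,BLPW} were followed by the rate $n^{-1/2}$ of Larsson, Park, and Wiesel \cite{LPW}, who raised the question of a limit law. Wang \cite{Wang} recently answered it. For a law $\mu$ on $(\R^d)^T$ with empirical measure $\widehat\mu_n$, the smoothed laws $P=\mu*\gamma_\sigma$ and $P_n=\widehat\mu_n*\gamma_\sigma$ satisfy
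\[
 \sqrt n\,\AW_p(P_n,P)\ \Longrightarrow\ N_{P,p}(G),
\]
and resampling whole paths estimates the limit consistently. The main theorem of \cite{Wang} concerns compactly supported $\mu$, and two more theorems treat noncompact classes.

The hard step is to construct bicausal couplings whose cost matches $N_{P,p}$ to first order. In \cite{Wang}, the only earlier proof we know of, the optimal velocity is approximated by smooth fields in the graph norm of the divergence. Their flows miss the target law, and the error is repaired by a comparison inequality. This calls for uniform conditional Poincar\'e inequalities, bounds on history and future scores, and Lipschitz kernels. The resulting expansion holds along bounded tilts of $\mu$ and is then extended by a net argument. Each noncompact class needs its own construction.

We use couplings whose marginals are exact from the start. The Knothe--Rosenblatt maps from $P$ to two nearby laws turn their bicausal couplings into bicausal couplings of $P$ with itself. To first order, these maps produce one solution of the linearized continuity equation. Any other adapted solution differs from it by a divergence-free field $w$. We show that $w$, with no smoothing, is the velocity of a random flow that preserves $P$ and is bicausal (Lemma~\ref{lem:flow}). Running this flow for a short time and then applying the two maps gives the required coupling. The construction uses only that $P$ has smooth positive marginal densities. The hypotheses on $\mu$ are needed for one estimate (Lemma~\ref{lem:bound}), which for compact support follows from pointwise Gaussian bounds. No Poincar\'e inequality, Lipschitz kernel or graph-norm approximation enters the proof of the main theorem.

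Our main outside tools are the classical, non-adapted superposition principle \cite{AGS} and the central limit theorem and bootstrap for sample means in Banach spaces \cite{LT,GZ}. We assume no result of \cite{Wang}, but we reuse several of its arguments and prove them again: the lower bound by weak compactness, the recursive estimate of the triangular velocity, and the convexity proof that the limit has no atoms. Adapted transport is viewed as a quotient of a linear space in the study of Gaussian processes by Acciaio, Bartl, Grass, Hou, and Pammer \cite{ABGHP}, and it is compared with the Knothe--Rosenblatt distance in \cite{BPP}. Acciaio, Kr\v sek, Pammer, and Rodrigues \cite{AKPR} represent absolutely continuous curves of processes by flows of minimal energy. Lemma~\ref{lem:flow} is of a similar nature, except that the curve is constant and the velocity is prescribed.

Section~\ref{sec:results} states the results. Section~\ref{sec:proofs} contains the complete proof for compactly supported laws, which applies unchanged under an exponential moment. Section~\ref{sec:logconcave} is needed only for the log-concave class.

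\section{Main results}\label{sec:results}

\subsection{Compactly supported path laws}

\subsubsection{Setting and adapted tangent norm}

We keep the notation of \cite{Wang}. The numbers $1<p<\infty$, $\sigma>0$ and $d,T\ge1$ are fixed, and $N=dT$. Points of $\R^N=(\R^d)^T$ have blocks $x_t\in\R^d$ and prefixes $x_{1:t}$. For a random vector $\zeta$ in $(\R^d)^T$, put $\|\zeta\|_p=(\E\sum_t|\zeta_t|^p)^{1/p}$. A coupling $(X,Y)$ is \emph{bicausal} if, for each $t$, the prefix $Y_{1:t}$ is conditionally independent of $X$ given $X_{1:t}$, and the same holds with $X$ and $Y$ exchanged. The distance $\AW_p$ between two laws is the infimum of $\|Y-X\|_p$ over their bicausal couplings. We identify laws with their densities.

Let $\gamma_\sigma=\NN(0,\sigma^2I_N)$ and $e_y=\gamma_\sigma(\,\cdot-y)$. Given independent paths $A,A^{(1)},A^{(2)},\dots$ with law $\mu$, the densities of $P$ and $P_n$ are
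\[
 \rho=\E e_A,\qquad \rho_n=\frac1n\sum_{i=1}^ne_{A^{(i)}}.
\]
A field $v=(v_1,\dots,v_T)$ is \emph{adapted} if each $v_t$ depends only on $x_{1:t}$. Put $\|v\|_{P,p}=\|v(X)\|_p$ with $X\sim P$, and let $\mathcal A_{P,p}$ be the space of adapted fields of finite norm. The tangent norm and energy of a zero-mass $h\in L^1(\R^N)$ are
\begin{equation}
 N_{P,p}(h)=\inf\bigl\{\|v\|_{P,p}:v\in\mathcal A_{P,p},\ -\diver(\rho v)=h\bigr\},
 \qquad Q_{P,p}=N_{P,p}^p.
 \label{eq:N}
\end{equation}
The constraint means that $\int\phi h=\int\nabla\phi\cdot v\,dP$ for all $\phi\in C_c^\infty(\R^N)$. The divergence-free fields form the closed subspace
\[
 \ZZ=\{w\in\mathcal A_{P,p}:\diver(\rho w)=0\}.
\]

\subsubsection{Limit distribution and bootstrap}

Let $G$ be the centered Gaussian element of $L^1(\R^N)$ with the same covariance as $e_A$; its existence is part of the proof. The Hilbert spaces used in \cite{Wang} embed continuously in $L^1$, so this is the same $G$ as there. The bootstrap law $P_n^*$, with density $\rho_n^*$, is formed like $P_n$ from $n$ paths drawn uniformly with replacement from $A^{(1)},\dots,A^{(n)}$. We denote by $\Law^*$ the conditional law given the data, and by $d_\BL$ the bounded Lipschitz distance.

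\begin{theorem}[{Compact support; \cite[Theorem~2.2]{Wang}}]\label{thm:compact}
Let $\mu$ have compact support.
\begin{enumerate}[label=(\roman*)]
\item Almost surely $Q_{P,p}(G)<\infty$, and
\[
 \sqrt n\,\AW_p(P_n,P)\Longrightarrow N_{P,p}(G),\qquad
 n^{p/2}\AW_p(P_n,P)^p\Longrightarrow Q_{P,p}(G).
\]
\item In probability,
\[
 d_\BL\Bigl(\Law^*\bigl(\sqrt n\,\AW_p(P_n^*,P_n)\bigr),\ \Law\bigl(N_{P,p}(G)\bigr)\Bigr)\longrightarrow0.
\]
\item If $\mu$ is a point mass, then $P_n^*=P_n=P$. Otherwise the law of $N_{P,p}(G)$ has no atoms, and the convergence in (ii) also holds in Kolmogorov distance.
\item $\E[(\sqrt n\,\AW_p(P_n,P))^q]\to\E[N_{P,p}(G)^q]$ for every $q>0$, in particular for $q\in\{1,p\}$.
\end{enumerate}
\end{theorem}

\subsection{Laws with unbounded support}

\begin{assumption}[Exponential moment]\label{ass:exp}
There is $\beta>0$ such that $\E e^{\beta|A|^2}<\infty$ and
\begin{equation}
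 \frac1{1+\beta\sigma^2}+\frac{N-1}{1+2\beta\sigma^2}<\frac1p.
 \label{eq:threshold}
\end{equation}
\end{assumption}

Every compactly supported law satisfies this assumption, since $\beta$ can then be taken large.

\begin{assumption}[Strongly log-concave reference law]\label{ass:lc}
We have $\mu=g\mu_0$, where $g$ lies between two positive constants and $\mu_0=e^{-V_0}dy$ is a probability law with $V_0\in C^2(\R^N)$ and $\nabla^2V_0\succeq\kappa I_N$, $\kappa>0$. In addition, $p<2+\kappa\sigma^2$.
\end{assumption}

\begin{theorem}[Unbounded support]\label{thm:unbounded}
Parts (i)--(iii) of Theorem~\ref{thm:compact} hold under either Assumption~\ref{ass:exp} or Assumption~\ref{ass:lc}. Under Assumption~\ref{ass:lc}, part (iv) holds for $0<q\le2$.
\end{theorem}

This contains Theorems~2.6 and~2.7 of \cite{Wang}. Indeed, Assumption~\ref{ass:lc} allows every $\sigma>0$ when $p\le2$. With $B=\beta\sigma^2$, condition \eqref{eq:threshold} reads
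\[
 2B^2+\{3-p(N+1)\}B+1-pN>0.
\]
At $p=2$ this is the condition $B>\theta_N$ of \cite{Wang}, and \eqref{eq:threshold} weakens as $p$ decreases. For $p>2$, the condition $B>\Theta_{p,N}$ there asks the same polynomial to exceed $B+1$. Moreover, Assumption~\ref{ass:exp} requires neither $d=1$ nor log-concavity. The number $2+\kappa\sigma^2$ cannot be increased: for $\mu=\NN(0,1/\kappa)$ on $\R$, tightness fails at every larger $p$ by \cite[Proposition~2.8]{Wang}.

\begin{remark}[The quadratic case]
Let $p=2$ in either theorem. By \eqref{eq:quotient} below, the minimizer in \eqref{eq:N} is the orthogonal projection of $Vh$ onto $\ZZ^\perp$, where $V$ is a bounded linear map. The minimizer for $G$ is therefore a Gaussian element of $\mathcal A_{P,2}$. If $(\lambda_j)$ are the eigenvalues of its covariance, the Karhunen--Lo\`eve expansion gives $Q_{P,2}(G)\overset d=\sum_j\lambda_jZ_j^2$ with $\sum_j\lambda_j<\infty$ and independent standard normal $Z_j$, as in \cite[Remark~2.3]{Wang}.
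\end{remark}

\subsection{Two-endpoint local expansion}

Let $\beta$ be as in Assumption~\ref{ass:exp}. Under Assumption~\ref{ass:lc}, take any $\beta\in(0,\kappa/2)$, so that again $\E e^{\beta|A|^2}<\infty$. For $M>\E e^{\beta|A|^2}$, the class of densities
\[
 \CC_M=\Bigl\{\nu*\gamma_\sigma:\ \nu\text{ a probability law},\ \int e^{\beta|y|^2}\nu(dy)\le M\Bigr\}
\]
is convex and contains $\rho$. Lemma~\ref{lem:bound} provides a Banach space $\BB\subset L^1(\R^N)$ containing $\rho$ and all $e_y$. Let $\BB_0$ be the closed linear span of $\{e_y-\rho:y\in\R^N\}$ in $\BB$. Both theorems are deduced from the next statement, a version of \cite[Proposition~2.9]{Wang} in which the directions may vary and need not be bounded tilts.

\begin{proposition}[Two-endpoint local expansion]\label{prop:expansion}
Under Assumption~\ref{ass:exp} or~\ref{ass:lc}, $N_{P,p}$ is a continuous seminorm on $\BB_0$. Let $\varepsilon_n\downarrow0$, and let $h_n\to h$ and $\tilde h_n\to\tilde h$ in $\BB_0$. If all $\rho+\varepsilon_nh_n$ and $\rho+\varepsilon_n\tilde h_n$ belong to one class $\CC_M$, then
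\[
 \varepsilon_n^{-1}\AW_p(\rho+\varepsilon_nh_n,\rho+\varepsilon_n\tilde h_n)\longrightarrow N_{P,p}(\tilde h-h).
\]
\end{proposition}

\section{Proofs of the main results}\label{sec:proofs}

From now on $\sigma=1$. This is achieved by dividing all paths by $\sigma$, which replaces $\beta$ and $\kappa$ by $\beta\sigma^2$ and $\kappa\sigma^2$. The constants $c,C>0$ may change from line to line.

\subsection{Stationary bicausal flows}

The superposition principle \cite[Theorem~8.2.1]{AGS} reads as follows. Let $(\nu_s)_{s\in[0,1]}$ be a weakly continuous curve of probability laws on a Euclidean space. Let $b$ be a Borel field such that $\int_0^1\!\int|b_s|^p\,d\nu_s\,ds<\infty$ and $\partial_s\nu_s+\diver(b_s\nu_s)=0$ in distributions. Then there is a continuous process $\zeta$ with $\zeta(s)\sim\nu_s$ and $\zeta(s)=\zeta(0)+\int_0^sb_\tau(\zeta(\tau))\,d\tau$ for all $s$.

We apply it one date at a time. The motion of the earlier coordinates is stored in an extra variable with zero velocity, as in fibered transport \cite{PePo}.

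\begin{lemma}[Stationary bicausal flow]\label{lem:flow}
For every $w\in\ZZ$ there is a continuous process $(X(s))_{s\in[0,1]}$ in $\R^N$ such that, for each $s$, the pair $(X(0),X(s))$ is a bicausal coupling of $P$ with itself and
\[
 X(s)=X(0)+\int_0^sw(X(\tau))\,d\tau.
\]
\end{lemma}

\begin{proof}
Let $k_t(z,\cdot)$ be the conditional density of $x_t$ given $x_{1:t-1}=z$ under $P$. It is positive and jointly smooth. Fix a Borel version of $w$. We construct the components by induction on $t$ so that
\begin{enumerate}[label=(\alph*)]
\item $X_t(s)=X_t(0)+\int_0^sw_t(X_{1:t}(\tau))\,d\tau$;
\item for each $s$, given the whole trajectory $X_{1:t-1}(\cdot)$, the variable $X_t(s)$ has density $k_t(X_{1:t-1}(s),\cdot)$.
\end{enumerate}
This suffices. By (b), $X(s)\sim P$. Also by (b), given $X_{1:t}(\cdot)$, the variables $X_{t+1}(s),\dots,X_T(s)$ are generated successively by the kernels $k_{t+1},\dots,k_T$, so their conditional law depends only on $X_{1:t}(s)$. Applied at the two times $0$ and $s$, this gives bicausality.

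Suppose that $X_{1:t-1}$ has been constructed; for $t=1$ it is empty. Write $z=x_{1:t-1}$ and $y=x_t$. Given $\phi\in C_c^\infty(\R^d)$, put $m(z)=\int\phi(y)k_t(z,y)\,dy$. Since $w\in L^1(P)$, a cutoff shows that $\diver(\rho w)=0$ may be tested against any bounded smooth function with bounded gradient. Test it against $\chi(z)(\phi(y)-m(z))$ with $\chi\in C_c^\infty$. The term containing $\nabla\chi$ vanishes, because $w_{1:t-1}$ depends only on $z$ and $\phi-m$ has conditional mean zero given $z$. As $\chi$ is arbitrary,
\begin{equation}
 \nabla m(z)\cdot w_{1:t-1}(z)=\int\nabla\phi(y)\cdot w_t(z,y)\,k_t(z,y)\,dy
 \qquad\text{for a.e. }z.
 \label{eq:conditional}
\end{equation}

Realize the law of the trajectory $X_{1:t-1}(\cdot)$ as the image of Lebesgue measure on $[0,1]$ under a Borel map $u\mapsto z_u(\cdot)$. On $[0,1]\times\R^d\subset\R^{1+d}$, set
\[
 \nu_s(du,dy)=k_t(z_u(s),y)\,du\,dy,\qquad b_s(u,y)=\bigl(0,\,w_t(z_u(s),y)\bigr).
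\]
The curve $\nu_s$ is weakly continuous, and $\int|b_s|^pd\nu_s=\int|w_t|^pdP$. Since $X_{1:t-1}(s)$ has a density, \eqref{eq:conditional} holds at $z=z_u(s)$ for a.e.\ $(s,u)$. By (a) for the earlier dates, its left side there is the derivative of the absolutely continuous function $s\mapsto m(z_u(s))$. Hence
\[
 \int\Phi\,d\nu_s-\int\Phi\,d\nu_0=\int_0^s\!\!\int\nabla\Phi\cdot b_\tau\,d\nu_\tau\,d\tau
\]
for all products $\Phi=\psi(u)\phi(y)$ of test functions. Their linear combinations are $C^1$-dense in $C_c^\infty(\R^{1+d})$, so $(\nu_s,b_s)$ solves the continuity equation. The superposition principle yields a process $(U,X_t(s))\sim\nu_s$ with velocity $b$, whose first coordinate is thus constant in $s$. Redefine $X_{1:t-1}=z_U$, which does not change its law. Then (a) holds. So does (b), because $X_t(s)$ has density $k_t(z_U(s),\cdot)$ given $U$.
\end{proof}

For $v,\tilde v\in\mathcal A_{P,p}$ and $\varepsilon>0$, define
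\[
 F_\varepsilon(v,\tilde v)=\inf\Bigl\|\frac{Y-X}\varepsilon+\tilde v(Y)-v(X)\Bigr\|_p,
\]
the infimum being over bicausal couplings $(X,Y)$ of $P$ with itself. Since both marginals equal $P$, the function $F_\varepsilon$ is $1$-Lipschitz in each argument.

\begin{lemma}[Quotient formula]\label{lem:quotient}
As $\varepsilon\downarrow0$, $F_\varepsilon(v,\tilde v)\to\inf_{w\in\ZZ}\|\tilde v-v+w\|_{P,p}$.
\end{lemma}

\begin{proof}
Every $b\in L^p(P;\R^N)$ satisfies
\begin{equation}
 \sup\bigl\{\|b(Y)-b(X)\|_p:\ X,Y\sim P,\ \|Y-X\|_p\le\delta\bigr\}\longrightarrow0\qquad(\delta\downarrow0).
 \label{eq:shift}
\end{equation}
This is clear for bounded Lipschitz $b$, and such fields are dense.

For the upper bound, take $w\in\ZZ$ and its flow from Lemma~\ref{lem:flow}. We have $\|X(s)-X(0)\|_p\le s\|w\|_{P,p}$, so \eqref{eq:shift} gives, in $L^p$,
\[
 \frac{X(\varepsilon)-X(0)}\varepsilon=\frac1\varepsilon\int_0^\varepsilon w(X(s))\,ds\longrightarrow w(X(0)),
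 \qquad \tilde v(X(\varepsilon))\longrightarrow\tilde v(X(0)).
\]
Thus $\limsup F_\varepsilon(v,\tilde v)\le\|\tilde v-v+w\|_{P,p}$.

For the lower bound we argue as in \cite[Lemma~4.6]{Wang}. Choose a sequence $\varepsilon\downarrow0$ and couplings $(X,Y)$, depending on $\varepsilon$, whose costs tend to $\liminf F_\varepsilon(v,\tilde v)<\infty$. Then $\|Y-X\|_p=O(\varepsilon)$, and by \eqref{eq:shift} we may replace $\tilde v(Y)$ by $\tilde v(X)$. The fields $w^\varepsilon(X)=\varepsilon^{-1}\E[Y-X\mid X]$ are adapted by causality and bounded in $\mathcal A_{P,p}$, so a subsequence has a weak limit $w$. For $\phi\in C_c^\infty(\R^N)$,
\begin{equation}
 |\phi(y)-\phi(x)-\nabla\phi(x)\cdot(y-x)|\le C|y-x|^{\min(p,2)}.
 \label{eq:taylor}
\end{equation}
As $\E\phi(Y)=\E\phi(X)$, it follows that $\int\nabla\phi\cdot w^\varepsilon\,dP\to0$. Hence $w\in\ZZ$. By Jensen's inequality and weak lower semicontinuity of the norm,
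\[
 \liminf F_\varepsilon(v,\tilde v)\ge\liminf\|\tilde v-v+w^\varepsilon\|_{P,p}\ge\|\tilde v-v+w\|_{P,p}.\qedhere
\]
\end{proof}

\subsection{Knothe--Rosenblatt maps}

List the scalar coordinates of $x$ in chronological order as $x^1,\dots,x^N$. For $h\in L^1(\R^N)$, let $\bar h_j$ be its marginal on the first $j$ of them, with $\bar h_0=\int h$. When $j$ is understood, we write $x^{1:j}=(u,z)\in\R^{j-1}\times\R$. A Gaussian mixture $f=\nu*\gamma_1$ has conditional densities and distribution functions
\[
 \bar k_j^f=\bar f_j/\bar f_{j-1},\qquad K_j^f(u,z)=\int_{-\infty}^z\bar k_j^f(u,y)\,dy.
\]
The map $K^f=(K_1^f,\dots,K_N^f)$ is a triangular diffeomorphism of $\R^N$ onto $(0,1)^N$, and it sends $f$ to the uniform law. The Knothe--Rosenblatt map
\[
 S_f=(K^f)^{-1}\circ K^\rho
\]
therefore sends $P$ to $f$. Since $S_f(X)_{1:t}$ and $X_{1:t}$ determine each other, the bicausal couplings of $f$ and $\tilde f$ are exactly the pairs $(S_f(X),S_{\tilde f}(Y))$ with $(X,Y)$ a bicausal coupling of $P$ with itself. This proves the identity
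\begin{equation}
 \varepsilon^{-1}\AW_p(f,\tilde f)=F_\varepsilon\Bigl(\frac{S_f-\Id}\varepsilon,\frac{S_{\tilde f}-\Id}\varepsilon\Bigr).
 \label{eq:exact}
\end{equation}

It remains to differentiate $f\mapsto S_f$. For $h$ of zero mass, the derivative of $K^f$ in the direction $h$ and the corresponding velocity are
\[
 \dot K_j^fh(u,z)=\frac{\int_{-\infty}^z\bar h_j(u,y)\,dy-K_j^f(u,z)\bar h_{j-1}(u)}{\bar f_{j-1}(u)},
 \qquad V_fh=-(DK^f)^{-1}\dot K^fh.
\]
The field $V_fh$ is linear in $h$, and its $j$-th coordinate depends only on $x^{1:j}$. We drop the index $f$ from $\bar k,K,\dot K,V$ when $f=\rho$.

\begin{lemma}[Derivative in probability]\label{lem:derivative}
Let $f_n=\rho+\varepsilon_nh_n$ be Gaussian mixtures, with $\varepsilon_n\downarrow0$ and $h_n\to h$ in $L^1(\R^N)$. Then $(S_{f_n}-\Id)/\varepsilon_n\to Vh$ in $P$-probability.
\end{lemma}

\begin{proof}
The $j$-th coordinate of $D_n=(K^{f_n}-K)/\varepsilon_n$ equals $\bar\rho_{j-1}\dot K_jh_n/\bar f_{n,j-1}$. In $L^1(du)$ we have $\sup_z|\bar\rho_{j-1}\dot K_j(h_n-h)|\to0$ and $\bar f_{n,j-1}\to\bar\rho_{j-1}$. Hence $D_n\to\dot Kh$ in $P$-probability.

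Let $X\sim P$ and $Y_n=S_{f_n}(X)$. The law of $Y_n$ tends to $P$ in total variation, and $K(X)=K^{f_n}(Y_n)$. Therefore
\[
 \frac{K(X)-K(Y_n)}{\varepsilon_n}=D_n(Y_n)=\dot Kh(Y_n)+o(1)\qquad\text{in probability}.
\]
The right side is tight, so $Y_n\to X$ in probability. By Lusin's theorem, $\dot Kh(Y_n)\to\dot Kh(X)$ in probability as well. Differentiating $K^{-1}$ at $K(X)$ completes the proof.
\end{proof}

The next lemma is the only estimate we need. It uses an exponent $r>p$ so that Lemma~\ref{lem:derivative} can be improved to convergence in $L^p$.

\begin{lemma}[Bound on the triangular displacement]\label{lem:bound}
Under Assumption~\ref{ass:exp} or~\ref{ass:lc}, there are $r>p$ and a separable space $\BB$, which is a Hilbert space or a weighted $L^r$ space with $r>2$, with the following properties. It embeds continuously in $L^1(\R^N)$, it contains every $e_y$, and $\E\|e_A\|_\BB^2<\infty$. For all $h\in\BB$ of zero mass and all $f\in\CC_M\cap\BB$,
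\begin{equation}
 \|Vh\|_{P,r}\le C\|h\|_\BB,\qquad \|S_f-\Id\|_{P,r}\le C_M\|f-\rho\|_\BB.
 \label{eq:bound}
\end{equation}
If $\mu$ has compact support, $\|e_A\|_\BB$ is bounded. Under Assumption~\ref{ass:lc}, $C_M$ does not depend on $M$.
\end{lemma}

\begin{proof}
Here we treat Assumption~\ref{ass:exp}; the other case is in Section~\ref{sec:logconcave}. The space and the induction are those of \cite[Section~5.2]{Wang}. We obtain a better threshold by estimating the flux instead of the velocity.

By \eqref{eq:threshold}, we can choose
\[
 r>p,\qquad \alpha>\frac12,\qquad 0<a<\frac\beta{2+2\beta},\qquad 0<b<\frac\beta{1+2\beta}
\]
so close to $p$, $\frac12$, $\frac\beta{2+2\beta}$, $\frac\beta{1+2\beta}$ that the increasing positive numbers $\eta_j=\alpha-a+(j-1)(\alpha-b)$ satisfy $r\eta_N<\alpha$. Let $\BB$ be the Hilbert space with norm $\|h\|_\BB=\|e^{a|x|^2}h\|_{H^N(\R^N)}$. Completing the square shows that $e^{a|x|^2}e_y(x)$ is $e^{a|y|^2/(1-2a)}$ times a translate of a fixed Gaussian function. Thus
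\[
 \|e_y\|_\BB^2=Ce^{2a|y|^2/(1-2a)}\le Ce^{\beta|y|^2},
\]
which gives the assertions about $e_A$.

Let $\|h\|_\BB\le1$, $\int h=0$ and $f\in\CC_M$. With constants depending on $M$, we have for $x\in\R^j$
\begin{equation}
 |\bar h_j(x)|\le Ce^{-a|x|^2},\quad
 ce^{-\alpha|x|^2}\le\bar f_j(x)\le Ce^{-\frac\beta{1+2\beta}|x|^2},\quad
 |\nabla\log\bar f_j(x)|\le C(1+|x|).
 \label{eq:envelopes}
\end{equation}
The bound on $\bar h_j$ follows from the Sobolev embedding into $L^\infty$. The lower bound on $\bar f_j$ holds because a fixed ball carries half of the mixing law. The upper bound follows from $\frac12|x-y|^2+\beta|y|^2\ge\frac\beta{1+2\beta}|x|^2$. Finally, $\nabla\log\bar f_j(x)$ is the mean of $y-x$ under the posterior law of the mixing variable $y$. Jensen's inequality gives $\exp(\frac12|\nabla\log\bar f_j(x)|^2)\le1/\bar f_j(x)$, and hence the last bound.

Put $v=V_fh$. Row $j$ of the system $DK^fv=-\dot K^fh$, multiplied by $\bar f_{j-1}$, is
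\begin{equation}
 (\bar f_jv^j)(u,z)=-\int_{-\infty}^z\Bigl[\bar h_j-\bar f_j\frac{\bar h_{j-1}}{\bar f_{j-1}}+\bar f_j\sum_{i<j}v^i\,\partial_i\log\bar k_j^f\Bigr](u,y)\,dy.
 \label{eq:row}
\end{equation}
The bracket has integral zero over $y\in\R$, so for $z>0$ we may integrate over $[z,\infty)$ instead, with the opposite sign. We claim that, for $x\in\R^j$,
\begin{equation}
 |\bar f_jv^j|(x)\le Ce^{-(\alpha-\eta_j)|x|^2},\qquad\text{and hence}\qquad |v^j(x)|\le Ce^{\eta_j|x|^2}.
 \label{eq:flux}
\end{equation}
Assume this for the indices below $j$. By \eqref{eq:envelopes}, the first term of the bracket is at most $Ce^{-a|x|^2}$ at $x=(u,y)$. The others, which vanish for $j=1$, are at most $Ce^{-(b-\eta_{j-1})|x|^2}$. Both rates are at least $\alpha-\eta_j>0$. Since $\int_{|z|}^\infty e^{-cy^2}dy\le Ce^{-cz^2}$, the claim follows from \eqref{eq:row}.

By \eqref{eq:flux}, $|v^j|^r\bar f_j\le Ce^{-(\alpha-r\eta_j)|x|^2}$, which is integrable. Consequently
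\[
 \|V_fh\|_{f,r}\le C_M\|h\|_\BB\qquad(f\in\CC_M).
\]
The case $f=\rho$ is the first inequality in \eqref{eq:bound}. For the second, put $f_s=\rho+s(f-\rho)\in\CC_M$. Implicit differentiation of $K^{f_s}\circ S_{f_s}=K$ gives $\partial_sS_{f_s}=(V_{f_s}(f-\rho))\circ S_{f_s}$. As $S_{f_s}$ sends $P$ to $f_s$,
\[
 \|S_f-\Id\|_{P,r}\le\int_0^1\|V_{f_s}(f-\rho)\|_{f_s,r}\,ds\le C_M\|f-\rho\|_\BB.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:expansion}]
Put $f_n=\rho+\varepsilon_nh_n$ and $\tilde f_n=\rho+\varepsilon_n\tilde h_n$. The fields $(S_{f_n}-\Id)/\varepsilon_n$ converge in probability by Lemma~\ref{lem:derivative} and are bounded in $L^r(P)$ by Lemma~\ref{lem:bound}. Hence
\begin{equation}
 (S_{f_n}-\Id)/\varepsilon_n\longrightarrow Vh\qquad\text{in }\mathcal A_{P,p},
 \label{eq:strong}
\end{equation}
and likewise for $\tilde f_n$. By \eqref{eq:exact}, the Lipschitz property of $F_\varepsilon$ and Lemma~\ref{lem:quotient},
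\[
 \varepsilon_n^{-1}\AW_p(f_n,\tilde f_n)\longrightarrow\inf_{w\in\ZZ}\|V(\tilde h-h)+w\|_{P,p}.
\]

To identify the limit, apply \eqref{eq:strong} with $h_n=h=e_y-\rho$, for which $f_n\in\CC_M$ when $n$ is large. For $\phi\in C_c^\infty(\R^N)$, \eqref{eq:taylor} gives
\[
 \int\phi h=\int\frac{\phi\circ S_{f_n}-\phi}{\varepsilon_n}\,dP\longrightarrow\int\nabla\phi\cdot Vh\,dP.
\]
So $-\diver(\rho Vh)=h$ for these $h$, and by linearity and \eqref{eq:bound} for all $h\in\BB_0$. The feasible set in \eqref{eq:N} is therefore $Vh+\ZZ$, and
\begin{equation}
 N_{P,p}(h)=\inf_{w\in\ZZ}\|Vh+w\|_{P,p}\le C\|h\|_\BB\qquad(h\in\BB_0).
 \label{eq:quotient}
\end{equation}
This proves both assertions.
\end{proof}

\subsection{Statistical limits and bootstrap}

We now prove Theorems~\ref{thm:compact} and~\ref{thm:unbounded} together. The variables $\xi_i=e_{A^{(i)}}-\rho$ are independent, identically distributed, centered and square integrable in $\BB_0$. Put
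\[
 G_n=\sqrt n(\rho_n-\rho)=n^{-1/2}\sum_{i=1}^n\xi_i,\qquad G_n^*=\sqrt n(\rho_n^*-\rho_n).
\]
As a closed subspace of a separable Hilbert space or $L^r$ space with $r>2$, the space $\BB_0$ has type~2. We use three standard facts about such variables in a separable Banach space.
\begin{itemize}
\item In type 2, the central limit theorem $G_n\Longrightarrow G$ holds \cite[Theorem~10.5]{LT}.
\item The central limit theorem and $\E\|\xi_1\|_\BB^2<\infty$ imply that $\Law^*(G_n^*)\to\Law(G)$ weakly, almost surely \cite[Section~2]{GZ}.
\item In type 2, $\E\|G_n\|_\BB^q\le C_q\E\|\xi_1\|_\BB^q$ for $q\ge2$, by symmetrization and Kahane's inequality \cite[Theorem~4.7 and Section~9.2]{LT}.
\end{itemize}
For Theorem~\ref{thm:compact}, only their Hilbert space versions are needed.

\paragraph{Weak limit and bootstrap.}
By extracting subsequences in Proposition~\ref{prop:expansion}, we see that
\[
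 \varepsilon^{-1}\AW_p(\rho+\varepsilon h,\rho+\varepsilon\tilde h)-N_{P,p}(\tilde h-h)\longrightarrow0\qquad(\varepsilon\downarrow0),
\]
uniformly over those $h,\tilde h$ in a given compact subset of $\BB_0$ for which both densities lie in $\CC_M$. The sequences $G_n$ and $G_n^*$ converge in law, so they are tight. By Markov's inequality, each of $\rho_n,\rho_n^*$ lies outside $\CC_M$ with probability at most $M^{-1}\E e^{\beta|A|^2}$. Take $(h,\tilde h)=(0,G_n)$ and $(G_n,G_n+G_n^*)$, with $M$ and the compact set large. We obtain
\[
 \sqrt n\,\AW_p(P_n,P)-N_{P,p}(G_n)\to0,\qquad
 R_n:=\sqrt n\,\AW_p(P_n^*,P_n)-N_{P,p}(G_n^*)\to0
\]
in probability. Part (i) follows because $N_{P,p}$ is continuous. The $d_\BL$-distance between the conditional laws of $\sqrt n\,\AW_p(P_n^*,P_n)$ and $N_{P,p}(G_n^*)$ has expectation at most $\E\min(|R_n|,2)\to0$. Together with the second fact above, this proves (ii).

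\paragraph{Continuity of the limit law.}
We follow \cite[Section~4.3]{Wang}. For $h\in\BB_0$, the infimum in \eqref{eq:N} is attained by reflexivity, and different $h$ have different minimizers. Since the constraint is linear and $\|\cdot\|_{P,p}^p$ is strictly convex, $Q_{P,p}$ is strictly convex on $\BB_0$. If $\mu$ is not a point mass, then $G$ is not zero, and some continuous linear functional $\ell$ makes $Z=\ell(G)$ standard normal. Then $G=Zh+G^\perp$, where $h=\E[ZG]\ne0$ and $G^\perp$ is independent of $Z$. The function $z\mapsto Q_{P,p}(zh+G^\perp)$ takes each value at most twice, so $Q_{P,p}(G)$ has no atoms. P\'olya's theorem now gives (iii).

\paragraph{Moment convergence.}
Under compact support, all $\rho_n$ lie in one class $\CC_M$. Under Assumption~\ref{ass:lc}, the constant $C_M$ does not depend on $M$. In both cases \eqref{eq:bound} yields
\[
 \sqrt n\,\AW_p(P_n,P)\le\sqrt n\,\|S_{\rho_n}-\Id\|_{P,p}\le C\|G_n\|_\BB\qquad\text{almost surely}.
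\]
Under compact support, $\xi_1$ is bounded, so every moment of $\|G_n\|_\BB$ is bounded in $n$. This proves (iv). Under Assumption~\ref{ass:lc}, truncation splits $\xi_i$ into a bounded centered part and a centered part of arbitrarily small second moment. The moment inequality, with $q=4$ for the first part and $q=2$ for the second, shows that $\|G_n\|_\BB^2$ is uniformly integrable. This proves (iv) for $q\le2$.\qed

\section{Estimates for strongly log-concave reference laws}\label{sec:logconcave}

We prove Lemma~\ref{lem:bound} under Assumption~\ref{ass:lc}, still with $\sigma=1$. Choose $r$ with $\max(p,2)<r<2+\kappa$, and let $\BB$ be the weighted $L^r$ space with norm
\[
 \|h\|_\BB=\|h/\rho\|_{L^r(P)}\ge\|h\|_{L^1}.
\]
The ratio $\bar h_j/\bar\rho_j$ is a conditional expectation of $h/\rho$ under $P$, so its $L^r(P)$ norm is at most $\|h\|_\BB$.

The starting point is the same as in \cite[Section~4.2]{Wang}. Let $e^{-U_j}$ be the density of $X^{1:j}$, where $X=A+Z$ with independent $A\sim\mu_0$ and $Z\sim\gamma_1$. The Brascamp--Lieb inequality \cite{BL} states that a density $e^{-W}$ with $\nabla^2W\succeq H\succ0$ has covariance at most $H^{-1}$. For the posterior law of $A$, it gives $\Cov(A^{1:j}\mid X^{1:j})\preceq(1+\kappa)^{-1}I$. Now $\nabla^2U_j=I-\Cov(A^{1:j}\mid X^{1:j})$, and the function $\bar\rho_je^{U_j}=\E[g(A)\mid X^{1:j}]$ has gradient $\Cov(g(A),A^{1:j}\mid X^{1:j})$. With $m=\kappa/(1+\kappa)$, we conclude that
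\begin{equation}
 mI\preceq\nabla^2U_j\preceq I,\qquad \log\bar\rho_j+U_j\ \text{ is bounded and Lipschitz}.
 \label{eq:hessian}
\end{equation}

\subsection{The second feature moment}

Write $U=U_N$ and $\lambda=1-1/r$. The Hessian of $-\log(e_ye^{\lambda U})$ lies between $(1-\lambda)I$ and $I$. Hence the $L^r(dx)$ and $L^2(dx)$ norms of $e_ye^{\lambda U}$ are both comparable to its finite maximum, uniformly in $y$. Thus $e_y\in\BB$, and
\[
 \E_\mu\|e_A\|_\BB^2\le C\int\E_\mu[e_A(x)^2]\,e^{2\lambda U(x)}\,dx.
\]
The inequality $|x-y|^2\ge\frac12|x+\theta-y|^2-|\theta|^2$ gives $\E_\mu[e_A(x)^2]\le Ce^{|\theta|^2-U(x+\theta)}$ for every $\theta\in\R^N$. Take $\theta=\nabla U(x)/(2-m)$. Using strong convexity, and then its consequence $|\nabla U|^2\ge2m(U-\min U)$, we find
\[
 \E_\mu[e_A(x)^2]\le C\exp\Bigl(-U(x)-\frac{|\nabla U(x)|^2}{2(2-m)}\Bigr)\le C\exp\Bigl(-\frac{2U(x)}{2-m}\Bigr).
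\]
Since $\frac1{2-m}=1-\frac1{2+\kappa}>\lambda$, it follows that $\E_\mu\|e_A\|_\BB^2<\infty$.

\subsection{Conditional tails and the velocity bound}

Fix $j$ and a history $u$; no constant below depends on $u$. Let $k=\bar k_j(u,\cdot)$, and let $z_0$ minimize $U_j(u,\cdot)$. By \eqref{eq:hessian}, whenever $z$ lies between $z_0$ and $y$,
\begin{equation}
 k(y)\le Ck(z)\,e^{-m[(y-z_0)^2-(z-z_0)^2]/2}.
 \label{eq:decay}
\end{equation}
Also $k(y)\ge ck(z_0)e^{-(y-z_0)^2/2}$, so $k(z_0)\le C$. By \eqref{eq:decay}, each moment of $k$ about $z_0$ is therefore bounded. For $i<j$, \eqref{eq:hessian} shows that $\partial_i\log\bar\rho_j(u,y)$ differs from its value at $y=z_0$ by at most $C(1+|y-z_0|)$. Subtracting its mean under $k$ gives $|\partial_i\log\bar k_j|\le C(1+|y-z_0|)$. Integrate $k$ and $k\,\partial_i\log\bar k_j$ over the half-line that starts at $z$ and points away from $z_0$. By \eqref{eq:decay} and $\int_t^\infty(1+y)e^{-my^2/2}dy\le Ce^{-mt^2/2}$ for $t\ge0$,
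\begin{equation}
 \min(K_j,1-K_j)\le C\bar k_j,\qquad |\partial_iK_j|\le C\bar k_j\quad(i<j).
 \label{eq:tails}
\end{equation}

Let $\psi\in L^r(k)$ have mean zero. By the first bound in \eqref{eq:tails}, $k(z)^{-1}|\int_{-\infty}^z\psi k|$ is at most $C$ times the sum of the $k$-averages of $|\psi|$ over $(-\infty,z]$ and $[z,\infty)$. Hardy's inequality states that $\varphi\mapsto\theta^{-1}\int_0^\theta\varphi$ is bounded on $L^r(0,1)$. After the substitution $\theta=K_j(u,z)$, it gives
\begin{equation}
 \Bigl\|\frac1k\int_{-\infty}^{\,\cdot}\psi k\Bigr\|_{L^r(k)}\le C\|\psi\|_{L^r(k)}.
 \label{eq:hardy}
\end{equation}
The field $v=Vh$ satisfies
\[
 v^j=-\frac1{k}\int_{-\infty}^z\Bigl(\frac{\bar h_j}{\bar\rho_j}-\frac{\bar h_{j-1}}{\bar\rho_{j-1}}\Bigr)k\,dy-\sum_{i<j}v^i\,\frac{\partial_iK_j}{k}.
\]
So \eqref{eq:tails}, \eqref{eq:hardy} and induction on $j$ prove the first inequality in \eqref{eq:bound}.

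\subsection{The displacement bound}

Let $f\in\BB$ be a Gaussian mixture, $X\sim P$ and $Y=S_f(X)$. As in \cite{LPW,Wang}, we compare conditional laws at a common history. With $j$, $u$ and $k$ as above, put $\tilde k=\bar k_j^f(u,\cdot)$. The variables $X^j$ and $Y^j$ are conditional quantiles at the same level $K_j(X)$, which is uniform and independent of $(X^{1:j-1},Y^{1:j-1})$. By the second bound in \eqref{eq:tails}, the quantiles of $k$ are uniformly Lipschitz in $u$. Since $W_r$ on the line is the $L^r(0,1)$ distance between quantile functions,
\[
 \E|Y^j-X^j|^r\le C\,\E|Y^{1:j-1}-X^{1:j-1}|^r+C\int W_r(k,\tilde k)^r\,\bar f_{j-1}(u)\,du.
\]
Put $\ell=(\bar f_j/\bar\rho_j)(u,\cdot)$, $\bar\ell=\int\ell k=(\bar f_{j-1}/\bar\rho_{j-1})(u)$ and $\delta=\|\ell-1\|_{L^r(k)}$. Then $\tilde k=\ell k/\bar\ell$, $|\bar\ell-1|\le\delta$ and $\int\delta^r\bar\rho_{j-1}\,du\le\|f-\rho\|_\BB^r$. By induction on $j$, the second inequality in \eqref{eq:bound} follows, with a constant independent of $M$, once we show
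\begin{equation}
 \bar\ell\,W_r(k,\tilde k)^r\le C\delta^r.
 \label{eq:fiber}
\end{equation}

If $\delta>1/2$, H\"older's inequality and the bounded moments of $k$ give
\[
 \bar\ell\,W_r(k,\tilde k)^r\le C\int|y-z_0|^r(\bar\ell+\ell)\,k\,dy\le C(1+\delta)\le C\delta^r.
\]
If $\delta\le1/2$, we use the interpolation argument of Peyre \cite{Peyre} and Ledoux \cite{Ledoux}. Let $H(z)=\int_{-\infty}^z(\tilde k-k)$. The quantiles of $k^{(s)}=(1-s)k+s\tilde k$ move with velocity $-H/k^{(s)}$, and $k^{(s)}\ge(1-s)k$. Hence, by \eqref{eq:hardy},
\[
 W_r(k,\tilde k)\le\|H/k\|_{L^r(k)}\int_0^1(1-s)^{1/r-1}ds\le C\|\ell/\bar\ell-1\|_{L^r(k)}\le C\delta.
\]
As $\bar\ell\le3/2$, we obtain \eqref{eq:fiber}. This completes the proof of Lemma~\ref{lem:bound}.\qed

\end{document}
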